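\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ig{\Delta_G}
\newcommand\cL{\mathcal{L}}
\newcommand\cC{\mathcal{C}}
\newcommand\Aut{\mathrm{Aut}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The intersection graph determines a finite simple group]{The intersection graph of a finite\\ simple group determines the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intersection graph $\ig$ of a group $G$ records which pairs of proper nontrivial subgroups of $G$ have nontrivial intersection. We prove that if $G$ is a non-abelian finite simple group, then every group $H$ with $\Delta_H \cong \ig$ is isomorphic to $G$. This answers a question, and proves a conjecture, of Bradford and Rekv\'enyi (2026). In fact, each isomorphism of graphs gives rise to a canonical isomorphism of groups, and the same is true whenever $G$ is a finite group that is generated by involutions and has trivial soluble radical. The classification of finite simple groups is not used, and so we also obtain a classification-free proof that non-abelian finite simple groups are determined by their subgroup lattices.
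\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{intersection graph} $\ig$ of a group $G$ has one vertex for each subgroup $A$ with $1 < A < G$, and distinct vertices $A$ and $B$ are adjacent precisely when $A \cap B \ne 1$. We denote by $I(G)$ the set of involutions of $G$, and by $\Omega(G)$ the subgroup generated by all elements of prime order. Maps are written as exponents and composed from left to right.

The study of $\ig$ goes back to a 1969 paper of Cs\'ak\'any and Poll\'ak \cite{csakany}, and much of it has concerned distances. For a non-abelian finite simple group $G$, connectedness was established by Shen \cite{shen} in 2010. Bounds on the diameter followed from work of Herzog, Longobardi and Maj \cite{herzog} and of Ma \cite{ma}, until Freedman \cite{freedman} obtained the bound $5$. (The monster group was later found to be a possible exception, with diameter $5$ or $6$ \cite{freedman2}.) Lee and Rekv\'enyi \cite{lee} have since settled two questions from \cite{csakany} about diameters.

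Thus the diameter says very little about which simple group $G$ is, and it is natural to ask whether the whole graph identifies $G$. The subgroup lattice, from which $\ig$ can be read off, does identify $G$. This is \cite[Theorem 7.8.1]{schmidt}, whose proof depends on the classification of finite simple groups. In 2020, Shahsavari and Khosravi \cite{shahsavari} showed that $G$ is determined by $\ig$ when this graph has a vertex of degree one. In 2026, Bradford and Rekv\'enyi \cite[\S5]{bradford} asked whether every non-abelian finite simple group is determined by its intersection graph among all finite groups, and conjectured that it is at least determined among the simple ones. They pointed out that the known examples are subject to arithmetic conditions, so that the question had apparently not been answered for infinitely many simple groups.

In this paper, we answer the question affirmatively for all non-abelian finite simple groups, and hence prove the conjecture. We also show that an isomorphism between the groups can be extracted from any isomorphism between their graphs.

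\begin{thm}
\label{thm:simple}
Let $G$ be a non-abelian finite simple group, let $H$ be a group, and let $f\colon \ig \to \Delta_H$ be a graph isomorphism.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item $H$ is isomorphic to $G$.
\item There is a unique isomorphism $\theta\colon G \to H$ such that $\Omega(A^f) = A^\theta$ for each vertex $A$ of $\ig$ that is generated by involutions.
\end{enumerate}
\end{thm}

The second part of this theorem allows us to pass to a much larger class of groups.

\begin{thm}
\label{thm:radical}
Let $G$ be a nontrivial finite group with trivial soluble radical, let $H$ be a group, and let $f\colon \ig \to \Delta_H$ be a graph isomorphism.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item $H$ is finite and has trivial soluble radical.
\item There is a unique isomorphism $\theta\colon \langle I(G) \rangle \to \langle I(H) \rangle$ such that $\Omega(A^f) = A^\theta$ for each vertex $A$ of $\ig$ that is generated by involutions.
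\item If $G$ is generated by involutions, then $H \cong G$.
\end{enumerate}
\end{thm}

The proofs start from the fact that two involutions generate a dihedral group, which also underlies the bounds in \cite{herzog,ma,freedman} and is a classical tool in the study of subgroup lattices (see \cite{schmidt}). The graph detects the involutions and the dihedral subgroups, but a dihedral subgroup taken alone does not reveal how its involutions conjugate one another. Our main task is to show that simplicity removes this ambiguity, and the key step is Proposition~\ref{prop:ti}.

\begin{rem}
Theorem~\ref{thm:radical}(iii) applies, for example, to $S_n$ for $n \ge 5$, to $\mathrm{PGL}_2(q)$ for $q \ge 4$, and to all direct products of non-abelian finite simple groups. The hypothesis on the radical cannot be dropped: for an odd prime $p$, the graphs of $D_{2p}$ and $C_p \times C_p$ both consist of $p+1$ isolated vertices.
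\end{rem}

\begin{rem}
The symbol $\Omega$ cannot be removed from Theorem~\ref{thm:simple}(ii), since swapping a proper cyclic subgroup of order $4$ with its subgroup of order $2$ is an automorphism of $\ig$. The theorem shows that $\Aut(\ig)$ is a semidirect product $K \rtimes \Aut(G)$, where $K$ consists of the automorphisms $f$ such that $\Omega(A^f) = A$ whenever $|A| = 2$.
\end{rem}

\begin{rem}
The only deep results that we use are the odd order theorem \cite{feit}, the Brauer--Suzuki theorem \cite{brauer}, and Goldschmidt's theorem on strongly closed abelian $2$-subgroups \cite{goldschmidt}. An isomorphism of subgroup lattices restricts to an isomorphism of intersection graphs, and so Theorem~\ref{thm:simple} gives a proof of \cite[Theorem 7.8.1]{schmidt} that avoids the classification. It shows in addition that every isomorphism from the subgroup lattice of a non-abelian finite simple group agrees with a group isomorphism on all subgroups generated by involutions. For earlier work on whether lattice automorphisms of linear groups are induced by group automorphisms, see \cite{voelklein}.
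\end{rem}

It remains open to decide which almost simple groups that are not generated by involutions are determined by their intersection graphs.

\section{Proof of Theorem \ref{thm:simple}}
\label{sec:simple}

For a finite group $G$, let $\cL(G)$ be the set of subgroups $A$ of $G$ with $\Omega(A) = A$, ordered by inclusion. This is a lattice whose atoms are the subgroups of prime order, and in which the join of two subgroups is the subgroup that they generate. We first recover this lattice from the graph.

\begin{prop}
\label{prop:lattice}
Let $G$ be a finite group such that $\ig$ has a vertex, let $H$ be a group, and let $f\colon \ig \to \Delta_H$ be an isomorphism. Then $H$ is finite, and there is a lattice isomorphism $\varphi\colon \cL(G) \to \cL(H)$ such that $\Omega(A)^\varphi = \Omega(A^f)$ for each vertex $A$. Moreover, $\Omega(G) = G$ if and only if $\Omega(H) = H$.
\end{prop}

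\begin{proof}
The group $H$ has finitely many subgroups, and so it is finite. Each subgroup of $G$ of prime order is a vertex of $\ig$. Hence the closed neighbourhood of a vertex $A$ is contained in that of a vertex $B$ if and only if each subgroup of $A$ of prime order lies in $B$, that is, if and only if $\Omega(A) \le \Omega(B)$. The same holds in $H$. Therefore, $\Omega(A) \mapsto \Omega(A^f)$ is a well-defined isomorphism of posets from $\cL(G) \setminus \{1,G\}$ to $\cL(H) \setminus \{1,H\}$. The first of these posets has a greatest element if and only if $\Omega(G) \ne G$, and similarly for the second. We obtain $\varphi$ by setting $1^\varphi = 1$ and, if $\Omega(G) = G$, by setting $G^\varphi = H$.
\end{proof}

For $x,y \in I(G)$, define
$$R(x,y):=\langle (xy)^2 \rangle = R(y,x) \qquad \text{and} \qquad \cC(x,y):=xR(x,y).$$
Both $x$ and $y$ invert each element of $R(x,y)$, and $\cC(x,y)$ is the conjugacy class of $x$ in the dihedral group $\langle x,y \rangle$. In particular, $\cC(x,y) = \{x\}$ if and only if $x$ and $y$ commute.

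By a \emph{four-group}, we mean a non-cyclic group of order $4$. The odd order theorem, Burnside's transfer theorem and the Brauer--Suzuki theorem show that a Sylow $2$-subgroup of a non-abelian finite simple group is neither cyclic nor generalised quaternion. Thus each such simple group contains a four-group, and is generated by its involutions.

\begin{prop}
\label{prop:inv}
Let $G$ and $H$ be finite groups, with $G$ containing a four-group, and let $\varphi\colon \cL(G) \to \cL(H)$ be a lattice isomorphism. Then there is a bijection $x \mapsto x^\varphi$ from $I(G)$ to $I(H)$ such that $\langle x \rangle^\varphi = \langle x^\varphi \rangle$. Furthermore, the following hold for all $x,y \in I(G)$ and $A \in \cL(G)$.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item $|x^\varphi y^\varphi| = |xy|$, and if this order is $2$, then $(xy)^\varphi = x^\varphi y^\varphi$.
\item $\cC(x,y)^\varphi = \cC(x^\varphi,y^\varphi)$.
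\item $x$ normalises $A$ if and only if $x^\varphi$ normalises $A^\varphi$.
\item If $A$ is non-abelian and simple, then so is $A^\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that a member $V$ of $\cL(G)$ or $\cL(H)$ is a four-group if and only if it contains exactly three atoms, any two of which generate it. Suppose that $V$ has this property. For each prime $p$ dividing $|V|$, the number of subgroups of $V$ of order $p$ is congruent to $1$ modulo $p$. Hence either the three atoms are normal in $V$ and have distinct orders, or they all have order $2$. In the first case, no two of them generate $V$. In the second, $V$ is a dihedral $2$-group with three involutions, and so is a four-group. The converse is clear.

Thus $\varphi$ and $\varphi^{-1}$ map four-groups to four-groups. If a finite group contains a four-group, then each of its involutions lies in one, as we see by considering a central involution of a Sylow $2$-subgroup. This yields the required bijection. Note that $\langle X \rangle^\varphi = \langle X^\varphi \rangle$ for each $X \subseteq I(G)$.

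\medskip

\noindent (i) Let $m:=|xy|$. If $m$ is odd, then $\langle x,y \rangle$ contains $m$ involutions and no four-group, and otherwise it contains $m+1$ involutions and a four-group. These data are preserved by $\varphi$, and they determine $m$. When $m = 2$, the element $xy$ is the third involution of $\langle x,y \rangle$.

\medskip

\noindent (ii) By (i), we may assume that $x$ and $y$ do not commute. The group $\langle x,x^y \rangle$ is equal to $\langle x,y \rangle$ if $|xy|$ is odd, and is otherwise the unique subgroup of index $2$ in $\langle x,y \rangle$ that contains $x$. By (i), $\varphi$ preserves the order of each subgroup generated by two involutions. It therefore maps $\langle x,x^y \rangle$ to $\langle x^\varphi, (x^\varphi)^{y^\varphi} \rangle$. The result follows, since $\cC(x,y)$ is the set of involutions of $\langle x,x^y \rangle$ that are not central in $\langle x,y \rangle$.

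\medskip

\noindent (iii) Suppose that $x$ normalises $A$. Then $A$ contains each atom of odd order of $\langle A,x \rangle$. Hence $A^\varphi$ contains each atom of odd order of $\langle A^\varphi,x^\varphi \rangle$, and so $x^\varphi$ permutes the atoms of $A^\varphi$ of odd order. If $y \in I(A)$, then $\cC(y,x) \subseteq A$, and thus $(y^\varphi)^{x^\varphi} \in A^\varphi$ by (ii). As $A^\varphi$ is generated by its atoms, it is normalised by $x^\varphi$. The converse follows by symmetry.

\medskip

\noindent (iv) Let $N$ be a minimal normal subgroup of $A^\varphi$. Then $N = \Omega(N)$, and so $N = B^\varphi$ for some nontrivial $B \le A$. By (iii), each involution of $A$ normalises $B$. Hence $B = A$, and $A^\varphi$ is simple. It contains a four-group, and so is non-abelian.
\end{proof}

Next, we require a generation theorem of Guralnick and Tracey \cite{guralnick}, namely Proposition~\ref{prop:gen} below. As in that paper, it is deduced from Flavell's extension of Wielandt's zipper lemma, which is the following proposition. Neither result is new, but we give proofs in order to make it evident that the classification is not involved. We use two theorems of Wielandt on finite groups \cite[Theorems 2.6 \& 2.9]{isaacs}. The first states that a minimal normal subgroup normalises every subnormal subgroup. The second, the zipper lemma, states that a non-subnormal subgroup that is subnormal in each of its proper overgroups lies in a unique maximal subgroup.

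\begin{prop}
\label{prop:zipper}
Let $G$ be a finite group, let $M$ be a maximal subgroup of $G$, and let $A \le M$ with $\langle A^G \rangle = G$. Suppose that $A$ is subnormal in each maximal subgroup of $G$ other than $M$ that contains it. Then $M$ is the only maximal subgroup of $G$ containing $A$.
\end{prop}

\begin{proof}
We begin with an observation: if $B$ is a subnormal subgroup of a finite group $Y$, and $B$ lies in a maximal subgroup $X$ of $Y$, then each $Y$-conjugate of $B$ lies in $X$. To see this, we may factor out the core of $X$. A minimal normal subgroup $Z$ of $Y$ then satisfies $Y = ZX$ and normalises $B$, so that $\langle B^Y \rangle = \langle B^X \rangle \le X$.

Since $\langle A^G \rangle = G$, the subgroup $A$ is not subnormal in $G$, and $N_G(M) = M$. By the zipper lemma, we may assume that $A$ is not subnormal in $M$. For each conjugate $B = A^g$, the group $M_B:=M^g$ is then the unique maximal overgroup of $B$ in which $B$ is not subnormal.

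Suppose that $A$ lies in a maximal subgroup $L \ne M$, and choose $L$ so that $X:=L \cap M$ is as large as possible. Let $M_1 \le M$ and $L_1 \le L$ be subgroups that contain $X$ as a maximal subgroup. By the choice of $L$, the only maximal subgroup of $G$ containing $M_1$ is $M$, and so $G = \langle M_1,L_1 \rangle$. Let $\Pi$ be the set of subgroups $M_B$, where $B$ is a $G$-conjugate of $A$ with $B \le X$. Given such a $B$ and an element $g \in M_1$, either $M_B = M = M_B^g$, or $B$ is subnormal in $M_1$ and hence $B^g \le X$. In both cases, $M_B^g \in \Pi$. The same argument applies with $L$ and $L_1$ in place of $M$ and $M_1$. Thus $\Pi$ consists of all conjugates of $M$.

Finally, let $C$ be the core of $M$ in $G$, and let $Z/C$ be a minimal normal subgroup of $M/C$. Each conjugate of $M$ other than $M$ is equal to $M_B$ for some $B \le X$. This $B$ is subnormal in $M$, and so $Z$ normalises $BC$ and $B$ is subnormal in $BC$. The latter fact implies that $M_B$ is the unique maximal overgroup of $BC$ in which $BC$ is not subnormal. Hence $Z \le N_G(M_B) = M_B$. It follows that $Z \le C$, a contradiction.
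\end{proof}

For $c \in I(G)$, let $O(c)$ be the set of involutions $x$ such that $|cx|$ is odd, so that $c \in O(c) \subseteq c^G$. The \emph{local fusion graph} on $c^G$ (see \cite{ballantyne}) joins two distinct conjugates of $c$ when their product has odd order.

\begin{prop}
\label{prop:gen}
Let $G$ be a finite group, and let $c \in I(G)$ with $\langle c^G \rangle = G$. Then $G = \langle O(c) \rangle$, and the local fusion graph on $c^G$ is connected.
\end{prop}

\begin{proof}
Each element of $O(c)$ fixes a vertex in the connected component of $c$, namely itself, and hence stabilises this component. It therefore suffices to prove the first assertion. Let $G$ be a minimal counterexample, and let $M$ be a maximal subgroup containing $O(c)$.

Call a subgroup $A$ \emph{full} if $c \in A = \langle c^A \rangle$. By minimality, each proper full subgroup lies in $M$. For a subgroup $L$ containing $c$, let $L_c$ be the smallest subnormal subgroup of $L$ that contains $c$. Then $L_c$ is full, and it contains each full subgroup of $L$.

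Choose $x \in c^G \setminus M$. Then $|cx|$ is even, so $\langle c,x \rangle$ is not full, and hence $\langle c,x \rangle \ne G$. Thus the full subgroup $\langle c \rangle$ lies in a maximal subgroup other than $M$. Let $A$ be a full subgroup that is maximal with this property. Then $A \le M$, and each maximal subgroup $L \ne M$ containing $A$ satisfies $L_c = A$. This contradicts Proposition~\ref{prop:zipper}.
\end{proof}

For the rest of this section, $G$ is a non-abelian finite simple group and $I:=I(G)$. Let $\Gamma$ be the group of permutations of $I$ induced by the automorphisms of $\cL(G)$, so that Proposition~\ref{prop:inv} applies to each element of $\Gamma$. Conjugation by $g \in G$ induces an element $\sigma_g \in \Gamma$, and the homomorphism $g \mapsto \sigma_g$ is injective. For $\gamma \in \Gamma$ and $x \in I$, we set
$$r_\gamma(x):=xx^\gamma.$$
This element of $G$ is inverted by $x$, and is trivial if and only if $\gamma$ fixes $x$.

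\begin{prop}
\label{prop:path}
Let $\gamma \in \Gamma$ and $c \in I$. Suppose that $c^\gamma = c$, and that $c$ centralises $r_\gamma(x)$ for all $x \in c^G$. Then $\gamma$ fixes each element of $c^G$.
\end{prop}

\begin{proof}
Let $x \in c^G$ and $r:=r_\gamma(x)$. By Proposition~\ref{prop:gen}, we may argue by induction on the distance $k$ from $c$ to $x$ in the local fusion graph. Suppose first that $k \le 1$. Since $x^\gamma = r^{-1}x$ and $r$ centralises $c$, we have $c^{x^\gamma} = c^x$, that is, $(cx^\gamma)^2 = (cx)^2$. As $|cx^\gamma| = |cx|$ is odd, it follows that $x^\gamma = x$.

Now let $k \ge 2$, and let $c = y_0,y_1,\ldots,y_k = x$ be a path. For $0 \le i \le k-2$, let $m_i$ be the involution of $\langle y_i,y_{i+1} \rangle$ that interchanges $y_i$ and $y_{i+1}$. Then $m_i \in O(y_i)$, and so $m_i$ is at distance at most $k-1$ from $c$. The same is true of $x^{m_i}$, because of the walk
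$$y_0,\ \ldots,\ y_i = y_{i+1}^{m_i},\ y_{i+2}^{m_i},\ \ldots,\ y_k^{m_i}.$$
By induction, $\gamma$ fixes both $m_i$ and $x^{m_i}$. Hence, by Proposition~\ref{prop:inv}(ii), $\gamma$ stabilises $\cC(x^{m_i},m_i) = \cC(x,m_i)$. Therefore $r \in R(x,m_i)$, and so $m_i$ inverts $r$.

In particular, $r$ is inverted by $cm_0$, which has odd order. Thus $r^2 = 1$, and so $r$ commutes with $x$ and with each $m_i$. It then also commutes with $y:=y_{k-1} = c^{m_0 \cdots m_{k-2}}$. By induction, $y^\gamma = y$, and so $yx^\gamma = (yx)r$ has the same odd order as $yx$. Since $r$ commutes with $yx$, we conclude that $r = 1$.
\end{proof}

For $t \in I$, let $D_t$ be the subgroup of $\Gamma$ consisting of the elements that stabilise $\cC(x,t)$ for every $x \in I$. Then $\sigma_t \in D_t$, and Proposition~\ref{prop:inv}(ii) gives $\gamma^{-1}D_t\gamma = D_{t^\gamma}$ for all $\gamma \in \Gamma$. Each $\gamma \in D_t$ fixes every involution that commutes with $t$. In addition, $r_\gamma(x)$ lies in $R(x,t)$ for all $x \in I$, and so is inverted by $t$.

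\begin{prop}
\label{prop:ti}
If $t$ and $u$ are distinct commuting involutions of $G$, then $D_t \cap D_u = 1$.
\end{prop}

\begin{proof}
Let $\gamma \in D_t \cap D_u$, write $r$ for $r_\gamma$, and let $c:=tu$. Then $c^\gamma = c$. For each $x \in I$, the element $r(x)$ is inverted by both $t$ and $u$, and is therefore centralised by $c$. By Proposition~\ref{prop:path}, $\gamma$ fixes each element of $c^G$.

Suppose that $y$ is any involution all of whose conjugates are fixed by $\gamma$, and let $x \in I$. Then $\cC(y,x) = \cC(y,x)^\gamma = \cC(y,x^\gamma)$. Consequently,
\begin{equation}
\label{eq:R}
R(x,y) = R(x^\gamma,y), \quad \text{and this group is centralised by } r(x),
\end{equation}
since its elements are inverted by both $x$ and $x^\gamma$.

We now show that $r(x)^2 = 1$ for all $x \in I$. Let $m \in O(c)$ and $R:=R(x,m)$. Then $x^m \in \cC(x,m) = xR$, and \eqref{eq:R} gives $(x^m)^\gamma \in \cC(x^\gamma,m) = x^\gamma R$. Hence $r(x^m) = r(x)k$ for some $k \in R$. The element $k = r(x)^{-1}r(x^m)$ is centralised by $c$ and inverted by $m$. As $|cm|$ is odd, $k^2 = 1$. Moreover, $k$ commutes with $r(x)$ by \eqref{eq:R}, and so $r(x^m)^2 = r(x)^2$. This holds for all $x \in I$ and $m \in O(c)$, and $O(c)$ generates $G$ by Proposition~\ref{prop:gen}. Thus $r(x^g)^2 = r(x)^2$ for all $g \in G$. It follows that $r(x)^2$ is inverted by each conjugate of $x$. It therefore generates a cyclic normal subgroup of $G$, and so is trivial.

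We deduce that $t$ centralises $r(x)$ for all $x \in I$. By a second application of Proposition~\ref{prop:path}, $\gamma$ fixes each element of $t^G$. Suppose, for a contradiction, that $s:=r(x) \ne 1$ for some $x \in I$. Then $s$ is an involution in $R(x,t)$, and so $ts \in \cC(t,x) \subseteq t^G$. Thus $s = t(ts)$ is a product of two commuting elements of $t^G$, as is each of its conjugates. By Proposition~\ref{prop:inv}(i), $\gamma$ fixes each element of $s^G$.

Let $y \in s^G$. The set $\cC(y,x) = \cC(y,x^\gamma)$ is invariant under conjugation by $x$ and by $x^\gamma$, and hence by $s$. Therefore, $(ys)^2 = yy^s$ lies in $R(x,y)$, and so is centralised by $s$, by \eqref{eq:R}. It is also inverted by $s$, whence $(ys)^4 = 1$. We have shown that $\langle s,y \rangle$ is a $2$-group for every $y \in s^G$. By the Baer--Suzuki theorem \cite[Theorem 2.12]{isaacs}, $s$ lies in the Fitting subgroup of $G$, which is trivial. This contradiction shows that $\gamma = 1$.
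\end{proof}

\begin{prop}
\label{prop:trivial}
Let $t$ and $c$ be distinct commuting involutions of $G$, and let $\gamma \in D_t$. In addition, let $X$ be a subgroup of $C_G(c)$ generated by involutions that are fixed by $\gamma$. If some $g \in X$ satisfies $t^g \ne t$ and $[t,t^g] = 1$, then $\gamma = 1$.
\end{prop}

\begin{proof}
Since $D_t$ fixes $c$ and $D_c$ fixes $t$, the groups $D_t$ and $D_c$ normalise each other. By Proposition~\ref{prop:ti}, they commute. In particular, $\gamma$ commutes with $\sigma_c$.

Let $x \ne c$ be an involution of $C_G(c)$ that is fixed by $\gamma$. Then $\gamma$ also fixes $xc$, and so it normalises both $D_x$ and $D_{xc}$. Hence
$$[\gamma,\sigma_x] = [\gamma,\sigma_{xc}] \in D_x \cap D_{xc} = 1.$$
Thus $\gamma$ commutes with $\sigma_g$ for each $g \in X$. For the given element $g$, we obtain $\gamma \in D_t \cap D_{t^g} = 1$.
\end{proof}

We can now prove the lattice form of our main theorem.

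\begin{prop}
\label{prop:main}
Let $G$ be a non-abelian finite simple group, let $H$ be a finite group with $\Omega(H) = H$, and let $\varphi\colon \cL(G) \to \cL(H)$ be a lattice isomorphism. Then there is an isomorphism $\theta\colon G \to H$ such that $x^\theta = x^\varphi$ for all $x \in I$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:inv}(iv), $H = G^\varphi$ is non-abelian and simple. Transporting the conjugation action of $H$ through $\varphi$, we obtain an action of $H$ on $\cL(G)$, and an injective homomorphism $h \mapsto \tau_h$ from $H$ to $\Gamma$. For $t \in I$, we write $t^*$ for $\tau_{t^\varphi}$, and also for the corresponding automorphism of $\cL(G)$. Proposition~\ref{prop:inv} shows that $t^* \in D_t$, and that $t^*$ fixes a member of $\cL(G)$ if and only if $t$ normalises it.

It suffices to find a conjugacy class $K \subseteq I$ such that
\begin{equation}
\label{eq:goal}
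t^* = \sigma_t \quad \text{for all } t \in K.
\end{equation}
Indeed, $K$ generates $G$, and so $K^\varphi$ generates $H$. Thus \eqref{eq:goal} implies that $G$ and $H$ have the same image in $\Gamma$, and there is an isomorphism $\theta\colon G \to H$ with $\tau_{g^\theta} = \sigma_g$ for all $g \in G$. Given $u \in I$, let $v \in I$ satisfy $v^\theta = u^\varphi$. Then $\sigma_v = u^*$ is a nontrivial element of $D_u \cap D_v$. It fixes $u$, and so $v$ commutes with $u$. Proposition~\ref{prop:ti} now gives $v = u$, as required.

Suppose first that $G$ has a dihedral subgroup of order $8$. Then there is a class $K$ such that, for each $t \in K$, some $x \in I$ satisfies $|tx| = 4$. Here, $\cC(x,t) = \{x,x^t\}$. Since $t^*$ does not fix $x$, the element $\gamma:=t^*\sigma_t$ of $D_t$ does fix $x$. Applying Proposition~\ref{prop:trivial} with $c = (tx)^2$, $X = \langle x \rangle$ and $g = x$, we obtain $\gamma = 1$. Hence \eqref{eq:goal} holds.

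We may therefore assume that any two involutions of a Sylow $2$-subgroup $T$ of $G$ commute. Then $\Omega(T)$ is abelian, and it is strongly closed in $T$ with respect to $G$. Goldschmidt \cite[Theorem A]{goldschmidt} determined the simple groups with a nontrivial strongly closed abelian $2$-subgroup. As $\mathrm{L}_2(5) \cong \mathrm{L}_2(4)$, they are those in the following three cases.

\medskip

\noindent (i) $G = \mathrm{L}_2(q)$, $\mathrm{Sz}(q)$ or $\mathrm{U}_3(q)$, with $q \ge 4$ a power of $2$. We use some standard properties of these groups (see \cite[\S II.8, \S II.10]{huppert} and \cite[\S XI.3]{blackburn}). Distinct Sylow $2$-subgroups intersect trivially, and $G$ acts $2$-transitively on the set $\mathcal{E}$ of conjugates of $\Omega(T)$. The stabiliser of two members of $\mathcal{E}$ is cyclic of order divisible by $q-1$, and none of its nontrivial elements of order dividing $q-1$ fixes a third member. Note that $\mathcal{E}$ is the set of maximal elementary abelian $2$-subgroups of $G$, and so it is preserved by each automorphism of $\cL(G)$.

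Let $t,x \in I$ be non-commuting, and let $x \in E \in \mathcal{E}$. All involutions of $N_G(E)$ lie in $E$, and so $E^t \ne E$. Let $P$ be a subgroup of $N_G(E) \cap N_G(E^t)$ whose order is a prime dividing $q-1$. Then $t$ normalises $P$, and hence $t^*$ fixes $P$. Now, $P$ normalises a subgroup $F \in \mathcal{E}$ if and only if $F$ contains all involutions of $\langle P,F \rangle$. Therefore, $t^*$ permutes the two members $E$ and $E^t$ of $\mathcal{E}$ that $P$ normalises. It does not fix $E$, and so $x^{t^*} \in E^t \cap \langle x,t \rangle$.

If $|xt|$ were even, then $x$ and $t$ would both lie in the unique Sylow $2$-subgroup containing the involution of $\langle xt \rangle$, and so they would commute. Thus $|xt|$ is odd, and $x^t$ is the only involution of $E^t \cap \langle x,t \rangle$. Hence $x^{t^*} = x^t$. It follows that $t^* = \sigma_t$ for all $t \in I$.

\medskip

\noindent (ii) $G = \mathrm{L}_2(q)$, with $q \equiv \pm 3 \pmod 8$ and $q \ge 11$. We identify $G$ with the derived subgroup of $\mathrm{SO}_3(q)$, and write $(\cdot,\cdot)$ for the associated bilinear form. Each $x \in I$ fixes a non-singular vector $v_x$, unique up to scalars, and acts as $-1$ on $v_x^\perp$. Distinct involutions $x$ and $y$ commute if and only if $(v_x,v_y) = 0$.

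Fix $t \in I$ and the vector $v_t$, and let $J$ be the set of involutions that do not commute with $t$. For $x \in J$, we may scale $v_x$ so that $v_x = v_t + w_x$ with $0 \ne w_x \in v_t^\perp$. Then $x^t$ corresponds to $v_t - w_x$. The group $\langle x,t \rangle$ stabilises the span of $v_t$ and $w_x$, and $x^{t^*} \in \cC(x,t) \cap J$. Hence $x^{t^*}$ corresponds to $v_t + e(x)w_x$ for some scalar $e(x)$, and $e(x) \ne 1$ since $x^{t^*} \ne x$. If distinct elements $x,y \in J$ commute, then so do their images under $t^*$, and thus
$$(w_x,w_y) = -(v_t,v_t) = e(x)e(y)(w_x,w_y).$$
Therefore, $e(x)e(y) = 1$.

Let $x \in J$. The group $C_G(x)$ is dihedral of order $q-\varepsilon$, where $\varepsilon = \pm 1$ and $q \equiv \varepsilon \pmod 4$. So $x$ lies in $(q-\varepsilon)/4 \ge 3$ four-groups, any two of which intersect in $\langle x \rangle$. At most one involution commutes with both $x$ and $t$, as its vector must span $\langle v_x,v_t \rangle^\perp$. Hence there is a four-group $\{1,x,y,z\}$ with $y,z \in J$. From $e(x)e(y) = e(y)e(z) = e(z)e(x) = 1$, we deduce that $e(x)^2 = 1$, and so $e(x) = -1$. Thus $x^{t^*} = x^t$, and again $t^* = \sigma_t$.

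\medskip

\noindent (iii) $G$ is of Janko--Ree type. In this case, $G$ has a subgroup $\langle c \rangle \times L$, where $c$ is an involution and $L \cong \mathrm{L}_2(q)$, with $q \equiv \pm 3 \pmod 8$ and $q \ge 5$. Let $t \in I(L)$. By the previous two cases, the proposition holds for the restriction $\cL(L) \to \cL(L^\varphi)$ of $\varphi$. Hence $\gamma:=t^*\sigma_t \in D_t$ fixes each involution of $L$. Since $t$ lies in a subgroup of $L$ isomorphic to $A_4$, Proposition~\ref{prop:trivial} applies with $X = L$, and gives $\gamma = 1$. The same argument applies to each conjugate of $t$, and so \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Since $\Omega(G) = G$, Proposition~\ref{prop:lattice} shows that $H$ is finite with $\Omega(H) = H$, and provides a lattice isomorphism $\varphi\colon \cL(G) \to \cL(H)$. Let $\theta$ be the isomorphism from Proposition~\ref{prop:main}. If a vertex $A$ is generated by involutions, then $\Omega(A^f) = A^\varphi = \langle I(A)^\varphi \rangle = A^\theta$. Taking $|A| = 2$, we see that this condition determines $\theta$ on $I$, and hence on $G$.
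\end{proof}

\section{Proof of Theorem \ref{thm:radical}}
\label{sec:radical}

\begin{proof}[Proof of Theorem \ref{thm:radical}]
The socle of $G$ is a direct product $N = S_1 \times \cdots \times S_k$ of non-abelian simple groups, and $C_G(N) = 1$. In particular, $G$ contains a four-group. By Proposition~\ref{prop:lattice}, $H$ is finite and $f$ induces a lattice isomorphism $\varphi\colon \cL(G) \to \cL(H)$, to which Proposition~\ref{prop:inv} applies. Let $G_0:=\langle I(G) \rangle$ and $H_0:=\langle I(H) \rangle = G_0^\varphi$.

By Proposition~\ref{prop:main}, for each $i$ there is an isomorphism $\theta_i\colon S_i \to S_i^\varphi$ that agrees with $\varphi$ on $I(S_i)$. The groups $S_i^\varphi$ commute pairwise, by Proposition~\ref{prop:inv}(i). Hence $N^\varphi$ is their direct product, and the maps $\theta_i$ combine to give an isomorphism $\theta_N\colon N \to N^\varphi$.

Proposition~\ref{prop:inv}(iii) shows that $N^\varphi$ is normal in $H_0$. It also shows that if an atom $P^\varphi$ of $\cL(H)$ centralises $N^\varphi$, then $N$ normalises $P$. As $N$ is perfect, it would then centralise $P$, which is impossible. Thus $C_H(N^\varphi) = 1$. We may therefore regard $G_0$ and $H_0$ as subgroups of $\Aut(N)$ and $\Aut(N^\varphi)$, respectively.

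We claim that
\begin{equation}
\label{eq:conj}
(x^t)^\varphi = (x^\varphi)^{t^\varphi} \quad \text{for all } t \in I(G) \text{ and } x \in I(S),
\end{equation}
where $S$ is any one of the factors $S_i$. This is immediate if $t \in S$. If $S^t \ne S$, then $|xt| = 4$, and so $\cC(x,t) = \{x,x^t\}$. In this case, \eqref{eq:conj} follows from Proposition~\ref{prop:inv}(ii).

Suppose now that $t \in N_G(S) \setminus S$. As $|I(S)|$ is odd, $t$ commutes with some $c \in I(S)$. Let $u:=tc$. For $y \in \{t,c,u\}$, the involution $y^\varphi$ normalises $S^\varphi$. Let $\sigma_y$ be the permutation of $I(S)$ induced by $y$, and let $y^*$ be the permutation of $I(S)$ obtained by transporting the action of $y^\varphi$ through $\varphi$. Both are induced by automorphisms of $S$, since $\varphi$ agrees with $\theta_i$ on $I(S)$. We have $c^* = \sigma_c$, and $u^* = t^*c^*$ by Proposition~\ref{prop:inv}(i). Hence
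$$\gamma:=t^*\sigma_t = u^*\sigma_u.$$
By Proposition~\ref{prop:inv}(ii), $x^\gamma \in \cC(x,t) \cap \cC(x,u)$ for each $x \in I(S)$. Thus $c^\gamma = c$, and each element $xx^\gamma$ is inverted by $t$ and $u$, and so centralised by $c$. Proposition~\ref{prop:path}, applied to $S$, shows that $\gamma$ fixes each element of the generating set $c^S$. As $\gamma$ is induced by an automorphism of $S$, it is trivial. This proves \eqref{eq:conj}.

The sets $I(S_i)$ generate $N$. So \eqref{eq:conj} implies that the isomorphism $\Aut(N) \to \Aut(N^\varphi)$ induced by $\theta_N$ maps each $t \in I(G)$ to $t^\varphi$. It therefore restricts to an isomorphism $\theta\colon G_0 \to H_0$ that agrees with $\varphi$ on $I(G)$. Part (ii) now follows as in the proof of Theorem~\ref{thm:simple}.

Next, $H_0 \cong G_0$ has trivial soluble radical, since $G_0$ is normal in $G$. Hence the soluble radical of $H$ intersects the normal subgroup $H_0$ trivially, and so it lies in $C_H(N^\varphi) = 1$. This proves (i). Finally, if $G = G_0$, then $\Omega(G) = G$, and Proposition~\ref{prop:lattice} gives $H = \Omega(H) = G^\varphi = H_0$. Thus $H \cong G$, proving (iii).
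\end{proof}

\begin{thebibliography}{99}

\bibitem{ballantyne}
J.~Ballantyne and P.~Rowley, Local fusion graphs and sporadic simple groups, \emph{Electron. J. Combin.} \textbf{22} (2015), no.~3, Paper 3.18.

\bibitem{bradford}
H.~Bradford and K.~Rekv\'enyi, Co-intersection graphs of nonabelian finite simple groups have diameter two, preprint (2026), arXiv:2609.07948.

\bibitem{brauer}
R.~Brauer and M.~Suzuki, On finite groups of even order whose $2$-Sylow group is a quaternion group, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{45} (1959), 1757--1759.

\bibitem{csakany}
B.~Cs\'ak\'any and G.~Poll\'ak, The graph of subgroups of a finite group (Russian), \emph{Czechoslovak Math. J.} \textbf{19} (1969), 241--247.

\bibitem{feit}
W.~Feit and J.~G. Thompson, Solvability of groups of odd order, \emph{Pacific J. Math.} \textbf{13} (1963), 775--1029.

\bibitem{freedman}
S.~D. Freedman, The intersection graph of a finite simple group has diameter at most 5, \emph{Arch. Math. (Basel)} \textbf{117} (2021), 1--7.

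\bibitem{freedman2}
S.~D. Freedman, The non-commuting, non-generating graph of a finite simple group, \emph{Q. J. Math.} \textbf{76} (2025), no.~1; arXiv:2212.01616.

\bibitem{goldschmidt}
D.~M. Goldschmidt, $2$-fusion in finite groups, \emph{Ann. of Math. (2)} \textbf{99} (1974), 70--117.

\bibitem{guralnick}
R.~M. Guralnick and G.~Tracey, On the generalized Fitting height and insoluble length of finite groups, \emph{Bull. Lond. Math. Soc.} \textbf{52} (2020), 924--931.

\bibitem{herzog}
M.~Herzog, P.~Longobardi and M.~Maj, On a graph related to the maximal subgroups of a group, \emph{Bull. Aust. Math. Soc.} \textbf{81} (2010), 317--328.

\bibitem{huppert}
B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{blackburn}
B.~Huppert and N.~Blackburn, \emph{Finite Groups III}, Springer, Berlin, 1982.

\bibitem{isaacs}
I.~M. Isaacs, \emph{Finite Group Theory}, Graduate Studies in Mathematics 92, American Mathematical Society, Providence, RI, 2008.

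\bibitem{lee}
M.~Lee and K.~Rekv\'enyi, On the diameter of intersection graphs of finite groups, arXiv:2403.04157.

\bibitem{ma}
X.~Ma, On the diameter of the intersection graph of a finite simple group, \emph{Czechoslovak Math. J.} \textbf{66} (2016), 365--370.

\bibitem{schmidt}
R.~Schmidt, \emph{Subgroup Lattices of Groups}, de Gruyter, Berlin, 1994.

\bibitem{shahsavari}
H.~Shahsavari and B.~Khosravi, Characterization of some families of simple groups by their intersection graphs, \emph{Comm. Algebra} \textbf{48} (2020), 1266--1280.

\bibitem{shen}
R.~Shen, Intersection graphs of subgroups of finite groups, \emph{Czechoslovak Math. J.} \textbf{60} (2010), 945--950.

\bibitem{voelklein}
H.~V\"olklein, On the lattice automorphisms of $\mathrm{SL}(n,q)$ and $\mathrm{PSL}(n,q)$, \emph{Rend. Sem. Mat. Univ. Padova} \textbf{76} (1986), 207--217.

\end{thebibliography}

\end{document}
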